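\documentclass[12pt]{amsart}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Rep}{\mathcal{M}_{\textup{fd}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\qTr}{\operatorname{qTr}}
\newcommand{\Sing}{\operatorname{Sing}}
\newcommand{\hw}{\mathbf{m}}

\numberwithin{equation}{section}

\title[A short proof of the topological $q$-KZ equations]{A short proof of the $q$-KZ equations\\ for the dynamical fusion operator}
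\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Clercq, Reshetikhin and Stokman showed that the $k$-point dynamical fusion operator of a quantum group satisfies a system of equations of $q$-KZ type, which contains the equation of Arnaudon, Buffenoir, Ragoucy and Roche. We derive the whole system from one observation: the operator $\cR^{21}(1\otimes q^{\lambda+2\rho})$ preserves the singular vectors of weight $\lambda$ in a tensor product. The proof uses no Casimir or ribbon element, no duality, no graphical calculus and no explicit formula for singular vectors.
\end{abstract}

\maketitle

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

A quantum vertex operator is a $U_q(\g)$-linear map $M_\lambda\to M_\mu\otimes V$, where $M_\lambda$ and $M_\mu$ are Verma modules and $V$ is finite-dimensional. The highest matrix coefficients of compositions of $k$ such maps form an endomorphism of $V_1\otimes\cdots\otimes V_k$, the dynamical fusion operator. De Clercq, Reshetikhin and Stokman \cite[Thm.~3.13]{DRS} proved that it satisfies $k$ linear equations, the topological $q$-KZ equations. The purpose of this paper is to give a short proof of their theorem, for every semisimple $\g$, every $k$ and all finite-dimensional $V_1,\ldots,V_k$. We also recover their operator $q$-KZ equations \cite[Thm.~3.8]{DRS}.

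The proof has three steps. Firstly, a two-line computation with $\Delta(E_s)$ shows that the operator $T=\cR^{21}(1\otimes q^{\lambda+2\rho})$ preserves the singular vectors of weight $\lambda$ in any tensor product of two modules. Secondly, if $M_\mu$ is irreducible, a singular vector in $M_\mu\otimes W$ is determined by its leading term. Since $T$ multiplies this term by a scalar, the singular vector is an eigenvector of $T$. Thirdly, we apply this to $M_\mu\otimes V_1\otimes\cdots\otimes V_k$ cut into two blocks, once just before $V_i$ and once just after it. The quotient of the two resulting operators is the $i$-th $q$-KZ operator.

For $k=2$, one of the equations is the ABRR equation, which was introduced as a defining equation for dynamical twists in \cite{ABRR}; see also \cite{JKOS}. Etingof and Varchenko \cite[\S 9]{EV} showed that the fusion operator solves it, by degenerating the $q$-KZ equations of Frenkel and Reshetikhin \cite{FR}. A multicomponent version is mentioned in \cite{E}. The standard direct proof for $k=2$, by Etingof and Schiffmann \cite[App.~B]{ES}, rests on Drinfeld's construction \cite{D2} of the quantum Casimir element in a completion of $U_q(\g)$, and on the theorem that this element is central. The proof for general $k$ in \cite{DRS} uses the same element as a twist, together with duality and a graphical calculus developed for the purpose. In the present argument all of this is replaced by the computation in the first step.

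The closest earlier work that avoids the Casimir element is due to Mudrov \cite{Mu}. He builds singular vectors from the $R$-matrix as explicit sums over routes in a Hasse diagram, checks that they are singular by grouping the terms into cancelling chains, and deduces a linear equation of ABRR type. Our Proposition \ref{eigen} is an equation of the same kind. We obtain it without constructing the singular vectors.

Two of our ideas have well-known antecedents. For $\lambda=0$ the first step amounts to the cyclic rotation of invariant tensors, see \cite[\S 28.2]{L}. The device of tuning a Cartan twist to the weight, so that it becomes compatible with the raising operators, is familiar from twisted XXZ chains \cite{PS}. The third step uses the usual expression of a commuting generator of an extended affine braid group as a quotient of two consecutive fundamental translations, cf.~\cite{Ch}. Block forms of the ABRR equation occur in \cite[\S 4.2]{ESS}, and \cite[Rem.~3.15]{DRS} notes that the first and last $q$-KZ equations follow from two-point equations. What we contribute is the derivation of the full system from the rotation of singular vectors alone.

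The paper is organized as follows. Section \ref{prelim} fixes conventions and states the defining properties of the $R$-matrix. Section \ref{singular} contains the first two steps. In Section \ref{qKZ} we define the fusion operator, carry out the third step, and deduce the main result, Theorem \ref{main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quantum groups and the $R$-matrix}\label{prelim}

\subsection{The algebra $U_q(\g)$ and its modules}

We use the conventions of \cite{DRS}. Let $\g$ be a complex semisimple Lie algebra with Cartan subalgebra $\hh$ and simple roots $\alpha_1,\ldots,\alpha_r$. Put $Q^+=\sum_s\ZZ_{\geq0}\alpha_s$, and write $\nu\leq\mu$ if $\mu-\nu\in Q^+$. We identify $\hh$ with $\hh^*$ by means of the invariant form $\langle\cdot,\cdot\rangle$ for which short roots have squared length $2$. The half sum $\rho$ of the positive roots satisfies
\begin{equation}\label{rho}
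\langle2\rho,\alpha_s\rangle=\langle\alpha_s,\alpha_s\rangle\qquad(1\leq s\leq r).
\end{equation}

Let $q=e^\tau$ with $\tau\in\CC$, and write $q^c=e^{c\tau}$. As the construction of the $R$-matrix requires, $q$ is not a root of unity. The quantum group $U_q=U_q(\g)$ has generators $E_s$, $F_s$ and $q^\xi$ ($\xi\in\hh^*$). We set $K_s=q^{\alpha_s}$. The formulas that we will compute with are
\begin{equation}\label{rel}
\begin{gathered}
q^\xi q^{\eta}=q^{\xi+\eta},\qquad q^\xi E_s=q^{\langle\xi,\alpha_s\rangle}E_sq^\xi,\\
\Delta(q^\xi)=q^\xi\otimes q^\xi,\qquad \Delta(E_s)=E_s\otimes K_s+1\otimes E_s.
\end{gathered}
\end{equation}
Let $U^+$ and $U^-$ be the subalgebras generated by the $E_s$ and by the $F_s$, and let $U^\pm[\pm\beta]$ ($\beta\in Q^+$) be their weight components.

The weight space $M[\mu]$ of a $U_q$-module $M$ is the subspace on which each $q^\xi$ acts as $q^{\langle\xi,\mu\rangle}$. Let $\cM$ be the category of $U_q$-modules that are sums of their weight spaces and on which $U^+$ acts locally finitely. It is closed under tensor products. Its finite-dimensional objects form the subcategory $\Rep$. For $M\in\cM$, the space of \emph{singular vectors} of weight $\lambda$ is
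\[
\Sing_\lambda(M):=\{m\in M[\lambda]\mid E_sm=0\text{ for all }s\}.
\]
The Verma module $M_\lambda\in\cM$ is generated by a singular vector $\hw_\lambda$, which spans $M_\lambda[\lambda]$. All weights of $M_\lambda$ are $\leq\lambda$, and the same holds for any module generated by a singular vector of weight $\lambda$.

\subsection{The universal $R$-matrix}

For $M,N\in\cM$, let $\kappa$ be the operator on $M\otimes N$ that acts as $q^{\langle\mu,\nu\rangle}$ on $M[\mu]\otimes N[\nu]$. We use the existence of the universal $R$-matrix \cite{D1}, \cite[Chpt.~4]{L} in the following form. There is a series
\begin{equation}\label{R1}
\cR=\kappa\Bigl(1\otimes1+\sum_{\beta\in Q^+\setminus\{0\}}\overline{\cR}_\beta\Bigr),\qquad \overline{\cR}_\beta\in U^+[\beta]\otimes U^-[-\beta],
\end{equation}
which acts invertibly on $M\otimes N$ for all $M,N\in\cM$ and satisfies
\begin{gather}
\cR\,\Delta(x)=\Delta^{\op}(x)\,\cR\qquad(x\in U_q),\label{R2}\\
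(\Delta\otimes\id)(\cR)=\cR^{13}\cR^{23},\qquad(\id\otimes\Delta)(\cR)=\cR^{13}\cR^{12}.\label{R3}
\end{gather}
Here $\cR^{ab}$ acts with its first leg on the tensor factor $a$ and with its second leg on the factor $b$. It is clear from \eqref{R1} that $\cR$ preserves the total weight, and that it commutes with intertwiners applied to either factor.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Singular vectors in tensor products}\label{singular}

\subsection{Expectation values}

Let $\hw_\mu^*$ be the linear functional on $M_\mu$ that sends $\hw_\mu$ to $1$ and vanishes on the other weight spaces. For $W\in\Rep$, the \emph{expectation value} of $w\in M_\mu\otimes W$ is
\[
\langle w\rangle:=(\hw_\mu^*\otimes\id_W)(w)\in W.
\]
Since $\hw_\mu^*$ vanishes on $U^-[-\beta]M_\mu$ for $\beta\neq0$, formula \eqref{R1} gives
\begin{equation}\label{lead}
\langle\cR^{21}w\rangle=q^\mu\langle w\rangle\qquad(w\in M_\mu\otimes W).
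\end{equation}
The following lemma is standard.

\begin{lemma}\label{unique}
Suppose that $M_\mu$ is irreducible. If $w\in\Sing_\lambda(M_\mu\otimes W)$ is nonzero, then $\langle w\rangle\neq0$.
\end{lemma}
\begin{proof}
Write $w=\sum_bx_b\otimes b$, where $b$ runs over a weight basis of $W$. Among the $b$ with $x_b\neq0$, choose one whose weight $\nu$ is minimal. By \eqref{rel} and minimality, the coefficient of this $b$ in $\Delta(E_s)w=0$ is $q^{\langle\alpha_s,\nu\rangle}E_sx_b$. Hence $x_b$ is singular. It generates the irreducible module $M_\mu$, so it has weight $\mu$. Therefore $\hw_\mu^*(x_b)\neq0$.
\end{proof}

\subsection{The rotation operator}

\begin{definition}
Fix $\lambda\in\hh^*$ and put $g:=q^{\lambda+2\rho}\in U_q$. For $X,W\in\cM$ the rotation operator is
\[
T_{X,W}:=\cR^{21}(1\otimes g)\in\mathrm{End}_\CC(X\otimes W).
\]
\end{definition}

\begin{lemma}\label{rotate}
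The operator $T_{X,W}$ preserves $\Sing_\lambda(X\otimes W)$.
\end{lemma}
\begin{proof}
Let $w\in\Sing_\lambda(X\otimes W)$. The vector $(1\otimes E_sg)w$ has weight $\lambda+\alpha_s$. So, by \eqref{rho} and \eqref{rel},
\[
(K_s\otimes K_sE_sg)w=q^{\langle\lambda+\alpha_s,\alpha_s\rangle}(1\otimes E_sg)w=(1\otimes gE_s)w.
\]
Adding $(E_s\otimes K_sg)w$ to both ends gives
\[
(1\otimes K_s)\,\Delta^{\op}(E_s)(1\otimes g)w=(1\otimes g)\,\Delta(E_s)w=0.
\]
Thus $\Delta^{\op}(E_s)$ kills $(1\otimes g)w$. By \eqref{R2} we have $\Delta(E_s)\cR^{21}=\cR^{21}\Delta^{\op}(E_s)$, so $\Delta(E_s)$ kills $T_{X,W}w$. This vector has weight $\lambda$.
\end{proof}

Put $C(\mu):=\langle\mu,\mu+2\rho\rangle$, so that $C(\lambda)-C(\mu)=\langle\lambda+\mu+2\rho,\lambda-\mu\rangle$.

\begin{proposition}\label{eigen}
Suppose that $M_\mu$ is irreducible, and let $W\in\Rep$. Then
\[
T_{M_\mu,W}\,w=q^{C(\lambda)-C(\mu)}w\qquad\text{for all }w\in\Sing_\lambda(M_\mu\otimes W).
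\]
\end{proposition}
\begin{proof}
The vector $\langle w\rangle$ has weight $\lambda-\mu$, so \eqref{lead} gives
\[
\langle T_{M_\mu,W}\,w\rangle=q^{\lambda+\mu+2\rho}\langle w\rangle=q^{C(\lambda)-C(\mu)}\langle w\rangle.
\]
The difference of the two sides of the asserted identity therefore has expectation value zero. It is singular by Lemma \ref{rotate}, so it vanishes by Lemma \ref{unique}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$q$-KZ equations for vertex operators and fusion operators}\label{qKZ}

\subsection{Quantum vertex operators and the dynamical fusion operator}\label{setup}

Let $V\in\Rep$ and $v\in V[\nu]$, and suppose that $M_{\lambda-\nu}$ is irreducible. There is a unique intertwiner
\[
\phi_\lambda^v:M_\lambda\to M_{\lambda-\nu}\otimes V\qquad\text{with}\qquad\langle\phi_\lambda^v(\hw_\lambda)\rangle=v,
\]
see \cite[Prop.~2.2 and \S 2.2]{ES}. Its uniqueness is Lemma \ref{unique}. Its existence is needed only to define the fusion operator.

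Fix a tuple $S=(V_1,\ldots,V_k)$ of modules in $\Rep$. For $0\leq i\leq k$ put $W_i:=V_{i+1}\otimes\cdots\otimes V_k$, where $W_k=\CC$ is the trivial module. We call $\lambda$ \emph{generic} if $M_{\lambda-\nu}$ is irreducible for every weight $\nu$ of each $W_i$. This covers the setting of \cite{DRS}, where all integral translates of $\lambda$ give irreducible Verma modules; see also Remark \ref{generic}.

Let $\lambda$ be generic and let $v_i\in V_i[\nu_i]$. Put $\lambda_i:=\lambda-\nu_{i+1}-\cdots-\nu_k$, so that $\lambda_k=\lambda$. The \emph{$k$-point quantum vertex operator} is
\begin{equation}\label{kpoint}
\phi_\lambda^{v_1,\ldots,v_k}:=(\phi_{\lambda_1}^{v_1}\otimes\id_{W_1})\cdots(\phi_{\lambda_{k-1}}^{v_{k-1}}\otimes\id_{W_{k-1}})\,\phi_{\lambda_k}^{v_k}.
\end{equation}
It is determined by the singular vector
\[
w:=\phi_\lambda^{v_1,\ldots,v_k}(\hw_\lambda)\in M_{\lambda_0}\otimes V_1\otimes\cdots\otimes V_k.
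\]
The \emph{dynamical fusion operator} is the endomorphism $j_S(\lambda)$ of $V_1\otimes\cdots\otimes V_k$ defined by
\[
j_S(\lambda)(v_1\otimes\cdots\otimes v_k):=\langle w\rangle.
\]
We number the tensor factors $M_{\lambda_0},V_1,\ldots,V_k$ by $0,1,\ldots,k$. In expressions such as $g_i$ and $\kappa_{i\ell}$, the subscripts indicate the factors on which the operator acts.

\subsection{The equations for quantum vertex operators}

\begin{theorem}\label{vector}
With the notation of Subsection \ref{setup}, we have for $i=1,\ldots,k$
\begin{equation}\label{vectoreq}
q^{C(\lambda_i)-C(\lambda_{i-1})}\,w=\cR^{i,i-1}\cdots\cR^{i,1}\cR^{i,0}\,g_i\,(\cR^{k,i})^{-1}\cdots(\cR^{i+1,i})^{-1}\,w.
\end{equation}
Here and below, empty products are the identity.
\end{theorem}
\begin{proof}
For $0\leq i\leq k$ put $X_i:=M_{\lambda_0}\otimes V_1\otimes\cdots\otimes V_i$ and $T_i:=T_{X_i,W_i}$. Cutting the product \eqref{kpoint} after its $i$-th factor shows that $w=(\psi\otimes\id_{W_i})w'$, where $\psi:M_{\lambda_i}\to X_i$ is an intertwiner and $w'\in\Sing_\lambda(M_{\lambda_i}\otimes W_i)$. Since $T_i(\psi\otimes\id)=(\psi\otimes\id)T_{M_{\lambda_i},W_i}$, Proposition \ref{eigen} gives
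\begin{equation}\label{cut}
T_iw=q^{C(\lambda)-C(\lambda_i)}w\qquad(0\leq i\leq k).
\end{equation}

Now let $i\geq1$, and view the tensor product as $X\otimes V_i\otimes W$ with $X=X_{i-1}$ and $W=W_i$. By \eqref{R3} and $\Delta(g)=g\otimes g$,
\[
T_{i-1}=\cR^{i,X}g_i\cdot\cR^{W,X}g_W,\qquad T_i=\cR^{W,i}\cdot\cR^{W,X}g_W.
\]
In the first formula we moved $g_i$ past $\cR^{W,X}$, which acts on other factors. Hence
\[
T_{i-1}T_i^{-1}=\cR^{i,X}g_i\,(\cR^{W,i})^{-1}.
\]
By \eqref{cut}, this operator multiplies $w$ by $q^{C(\lambda_i)-C(\lambda_{i-1})}$. Finally, \eqref{R3} gives $\cR^{i,X}=\cR^{i,i-1}\cdots\cR^{i,0}$ and $\cR^{W,i}=\cR^{i+1,i}\cdots\cR^{k,i}$.
\end{proof}

The rest of this subsection rewrites Theorem \ref{vector} in the form of \cite[Thm.~3.8]{DRS}. It is not needed for the main theorem. Let $c_{M,N}:M\otimes N\to N\otimes M$ be $\cR$ followed by the flip. For $V\in\Rep$, the partial quantum trace of an intertwiner $\Psi:M\otimes V\to N\otimes V$ is the intertwiner
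\[
\qTr_V(\Psi):M\to N,\qquad m\mapsto\sum_b(\id_N\otimes b^*)\Psi(m\otimes q^{2\rho}b),
\]
where $\{b\}$ and $\{b^*\}$ are dual bases of $V$ and $V^*$.

\begin{corollary}[Topological operator $q$-KZ equations]
For $i=1,\ldots,k$, the intertwiner $\phi=\phi_\lambda^{v_1,\ldots,v_k}$ satisfies
\begin{multline*}
q^{\langle\lambda_i+\lambda_{i-1}+2\rho,\lambda_i-\lambda_{i-1}\rangle}\,c_{V_i,V_1}^{-1}\cdots c_{V_i,V_{i-1}}^{-1}\phi\\
=c_{V_i,M_{\lambda_0}}\qTr_{V_i}\Bigl(\bigl(\id_{V_i}\otimes(c_{V_k,V_i}^{-1}\cdots c_{V_{i+1},V_i}^{-1}\phi)\bigr)c_{M_\lambda,V_i}\Bigr).
\end{multline*}
\end{corollary}
\begin{proof}
Both sides are intertwiners, so it suffices to compare their values at $\hw_\lambda$. By \eqref{R1} we have $c_{M_\lambda,V}(\hw_\lambda\otimes q^{2\rho}b)=gb\otimes\hw_\lambda$. Hence, for an intertwiner $\psi:M_\lambda\to Y\otimes V$ with $\psi(\hw_\lambda)=\sum_by_b\otimes b$,
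\[
\qTr_V\bigl((\id_V\otimes\psi)c_{M_\lambda,V}\bigr)(\hw_\lambda)=\sum_bgb\otimes y_b.
\]
After the tensor factors are returned to their original order, the two values are therefore
\[
q^{C(\lambda_i)-C(\lambda_{i-1})}(\cR^{i,1})^{-1}\cdots(\cR^{i,i-1})^{-1}w
\quad\text{and}\quad
\cR^{i,0}g_i(\cR^{k,i})^{-1}\cdots(\cR^{i+1,i})^{-1}w.
\]
They are equal by \eqref{vectoreq}.
\end{proof}

\subsection{The equations for the dynamical fusion operator}

Let $q^{2\theta(\lambda)}$ be the operator that multiplies vectors of weight $\mu$ by $q^{\langle2(\lambda+\rho)-\mu,\mu\rangle}$, and put
\[
A_i^S(\lambda):=(q^{2\theta(\lambda)})_i\prod_{1\leq\ell\leq k,\ \ell\neq i}\kappa_{i\ell}^{-1}\in\mathrm{End}_\CC(V_1\otimes\cdots\otimes V_k).
\]
The following is \cite[Thm.~3.13]{DRS}. In that paper $\cR^{ba}$ is written $(\cR^{21})_{V_a,V_b}$, and the map $j_S(\lambda)$ is written $\overline{J_S}(\lambda)$ when it is regarded as a morphism of a strictified category.

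\begin{theorem}[Topological $q$-KZ equations]\label{main}
Let $S=(V_1,\ldots,V_k)$ with $V_1,\ldots,V_k\in\Rep$, and let $\lambda$ be generic. For $i=1,\ldots,k$,
\begin{multline*}
j_S(\lambda)\,(q^{2\theta(\lambda)})_i\,\kappa_{i,i+1}^{-2}\cdots\kappa_{i,k}^{-2}\\
=\cR^{i,i-1}\cdots\cR^{i,1}\,A_i^S(\lambda)\,(\cR^{k,i})^{-1}\cdots(\cR^{i+1,i})^{-1}\,j_S(\lambda).
\end{multline*}
\end{theorem}
\begin{proof}
Take expectation values in \eqref{vectoreq}. The only operator that acts on the factor $0$ is $\cR^{i,0}$, and by \eqref{lead} it becomes $(q^{\lambda_0})_i$. With $v=v_1\otimes\cdots\otimes v_k$ we obtain
\begin{multline*}
q^{C(\lambda_i)-C(\lambda_{i-1})}\,j_S(\lambda)v\\
=\cR^{i,i-1}\cdots\cR^{i,1}\,(q^{\lambda+\lambda_0+2\rho})_i\,(\cR^{k,i})^{-1}\cdots(\cR^{i+1,i})^{-1}\,j_S(\lambda)v.
\end{multline*}
It remains to compare exponents. On the left,
\[
C(\lambda_i)-C(\lambda_{i-1})=\langle2(\lambda+\rho)-\nu_i,\nu_i\rangle-2\sum_{\ell>i}\langle\nu_\ell,\nu_i\rangle,
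\]
so the scalar is the eigenvalue of $(q^{2\theta(\lambda)})_i\kappa_{i,i+1}^{-2}\cdots\kappa_{i,k}^{-2}$ on $v$. On the right, $(q^{\lambda+\lambda_0+2\rho})_i$ is applied to a vector of total weight $\lambda-\lambda_0$. If $\mu_1+\cdots+\mu_k=\lambda-\lambda_0$, then $A_i^S(\lambda)$ acts on $V_1[\mu_1]\otimes\cdots\otimes V_k[\mu_k]$ by
\[
q^{\langle2(\lambda+\rho)-\mu_1-\cdots-\mu_k,\mu_i\rangle}=q^{\langle\lambda+\lambda_0+2\rho,\mu_i\rangle}.
\]
So we may replace $(q^{\lambda+\lambda_0+2\rho})_i$ by $A_i^S(\lambda)$. The vectors $v$ span $V_1\otimes\cdots\otimes V_k$, and the theorem follows.
\end{proof}

For $k=2$, the cases $i=2$ and $i=1$ are the ABRR equation and its companion from \cite[Cor.~3.14]{DRS}.

\begin{corollary}
For generic $\lambda$, the operator $j=j_{(V_1,V_2)}(\lambda)$ satisfies
\begin{align*}
j\,(q^{2\theta(\lambda)})_2&=\cR^{21}\kappa^{-1}(q^{2\theta(\lambda)})_2\,j,\\
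j\,(q^{2\theta(\lambda)})_1\kappa^{-2}&=(q^{2\theta(\lambda)})_1\kappa^{-1}(\cR^{21})^{-1}j.
\end{align*}
\end{corollary}

\begin{remark}\label{generic}
In \cite{DRS} genericity is expressed as $\langle\lambda,\alpha^\vee\rangle\notin\ZZ$ for all roots $\alpha$. For numerical $q$, this guarantees irreducibility when it is read modulo the periods of $c\mapsto q^{\langle\alpha,\alpha\rangle c}$. Our proof does not depend on such conventions. It applies as soon as the expectation value maps that define $j_S(\lambda)$, namely
\[
\Hom_{U_q}(M_{\lambda-\nu},M_\mu\otimes V_i)\simeq\Sing_{\lambda-\nu}(M_\mu\otimes V_i)\longrightarrow V_i[\lambda-\nu-\mu],
\]
are bijective for $1\leq i\leq k$, all weights $\nu$ of $W_i$ and all $\mu\in\hh^*$.

Indeed, since $T_k=\id$, the proof needs the conclusion of Lemma \ref{unique} only for nonzero $u\in\Sing_\lambda(M_\mu\otimes V_i\otimes W_i)$ with $1\leq i\leq k$. Write $u=\sum_bx_b\otimes b$ along a weight basis of $W_i$. As in the proof of that lemma, some nonzero $x_b$ lies in $\Sing_{\lambda-\nu}(M_\mu\otimes V_i)$, where $\nu$ is the weight of $b$. Then $\langle x_b\rangle\neq0$ by assumption, and so $\langle u\rangle\neq0$.
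\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}

The topological $q$-KZ equations say that the singular vector of a $k$-point quantum vertex operator is a common eigenvector of the rotation operators $T_0,\ldots,T_k$. This follows from the coproduct of the generators $E_s$ and the three defining properties \eqref{R1}--\eqref{R3} of the $R$-matrix. The eigenvalues, usually obtained from the quantum Casimir element, are read off from leading terms, and the shift by $\rho$ enters only through \eqref{rho}.

\end{document}
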